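\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\modu}{mod}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rmq}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\title[On complete quivers and noncrossing partitions]{On complete quivers and the lattice property of generalized noncrossing partitions}
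\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the poset $[1,c]_T$ of generalized noncrossing partitions is a lattice for every Coxeter element $c$ of every Coxeter group of finite rank whose labels are all equal to $3$ or $\infty$. Beyond rank three, the only infinite irreducible Coxeter groups for which such a lattice was known are the universal ones and those of types $\widetilde{A}$ and $\widetilde{C}$. We derive the result from a theorem on acyclic quivers in which any two vertices are adjacent: the exceptional modules lying in an intersection of exceptional subcategories generate an exceptional subcategory. To prove it, we attach to an exceptional module an action of an algebraic group on an affine space with an open orbit, and we show by counting characters that the complement of this orbit has codimension at least two. It follows that the dual Artin groups of these Coxeter groups are quasi-Garside groups.
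\end{abstract}

\maketitle

\section{Perpendicular categories of complete quivers}\label{sec_1}

Let $Q$ be a finite quiver with $n$ vertices and no oriented cycle, and let $A=\CC Q$. We call $Q$ \defn{complete} if any two distinct vertices are joined by at least one arrow. Modules are finite-dimensional left modules. We write $\Ext$ for $\Ext^1$, and $\langle M,N\rangle=\dim\Hom(M,N)-\dim\Ext(M,N)$ for the Euler form, which depends only on dimension vectors. Since $A$ is hereditary, the functor $\Ext$ is right exact in both variables.

A full subcategory of $\modu A$ is \defn{wide} if it is closed under kernels, cokernels and extensions. It is then an abelian length category, with its own simple objects. For a module $M$, the subcategories
\begin{align*}
M^\perp&=\{X \mid \Hom(M,X)=0=\Ext(M,X)\},\\
{}^\perp M&=\{X \mid \Hom(X,M)=0=\Ext(X,M)\}
\end{align*}
are wide. A module $M$ is \defn{rigid} if $\Ext(M,M)=0$, and \defn{exceptional} if moreover $\End(M)=\CC$. An exceptional module is determined up to isomorphism by its dimension vector. An \defn{exceptional sequence} is a sequence $(M_1,\dots,M_r)$ of exceptional modules with $M_i\in M_j^\perp$ for $i<j$. The smallest wide subcategory containing the terms of such a sequence is called an \defn{exceptional subcategory}. We use the following classical facts.

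\begin{enumerate}[(P1)]
\item If $F$ is exceptional, then $F^\perp$ is equivalent to the module category of an acyclic quiver $Q_F$ with $n-1$ vertices. If $F$ is projective, then $Q_F$ is obtained by deleting a vertex of $Q$. Otherwise, $F$ and the indecomposable projective objects of $F^\perp$ are the summands of a tilting module \cite{Bongartz,GL,Schofield}.
\item Any two exceptional sequences of length $n$ are related by a succession of mutations \cite{CB}.
\item Every exceptional subcategory has the form ${}^\perp E$, where $E$ is the direct sum of the terms of an exceptional sequence \cite[Theorem A.4]{HK}.
\end{enumerate}

The first two lemmas are variations on standard arguments, and they hold for every acyclic quiver.

\begin{lemma}\label{lem_factors}
Let $\cW$ be a wide subcategory and let $M\in\cW$ be rigid. Then the composition factors of $M$ in $\cW$ are exceptional.
\end{lemma}

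\begin{proof}
We may assume that $M\neq 0$. Let $N$ be a simple subobject of $M$ in $\cW$. Let $U$ be the largest subobject of $M$ whose composition factors are all isomorphic to $N$, and set $V=M/U$. Then $\Hom(U,V)=0$. The spaces $\Ext(U,M)$ and $\Ext(M,V)$ are quotients of $\Ext(M,M)=0$. The exact sequences
\[
\Hom(U,V)\to\Ext(U,U)\to\Ext(U,M),\qquad \Hom(U,V)\to\Ext(V,V)\to\Ext(M,V)
\]
thus show that $U$ and $V$ are rigid. In particular $\langle U,U\rangle>0$, whence $\langle N,N\rangle>0$. As $\End(N)=\CC$, the module $N$ is exceptional. We conclude by applying induction to $V$.
\end{proof}

\begin{lemma}\label{lem_univ}
Let $F,F'$ be non-isomorphic exceptional modules which are simple objects of a wide subcategory $\cW$. Set $a=\dim\Ext(F,F')$ and $b=\dim\Ext(F',F)$, and let
\[
0\to F'\to Y\to F^a\to 0
\]
be the universal extension. Then
\begin{enumerate}
\item $Y$ is a simple object of $\cW\cap F^\perp$, and $\langle Y,Y\rangle=1-ab$. In particular, $Y$ is exceptional if $ab=0$.
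\item We have $\dim\Hom(Y,F)=a$ and $\dim\Ext(Y,F)=b$, and the Yoneda product induces a bijection
\[
\Ext(Y,Y)\longrightarrow\Hom_\CC\big(\Hom(Y,F),\Ext(Y,F)\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
There is no nonzero map between $F$ and $F'$, and the connecting map $\Hom(F,F^a)\to\Ext(F,F')$ is bijective. Hence $Y\in F^\perp$. Let $U$ be a nonzero subobject of $Y$ in $\cW\cap F^\perp$. If $U\cap F'=0$, then $U$ is a direct sum of copies of $F$, which is impossible. So $F'\subseteq U$. Now $Y/U$ is a direct sum of copies of $F$ lying in $F^\perp$, and therefore $U=Y$. Moreover $\langle Y,Y\rangle=\langle F',Y\rangle=1-ab$. This proves (1), and gives $\dim\Ext(Y,Y)=ab$.

Applying $\Hom(-,F)$, we see that the components of $Y\to F^a$ form a basis of $\Hom(Y,F)$, and that $\Ext(Y,F)\cong\Ext(F',F)$. The map in (2) is thus the surjection $\Ext(Y,Y)\to\Ext(Y,F^a)$, and both spaces have dimension $ab$.
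\end{proof}

Our goal is to show that $ab=0$ when $Q$ is complete and $\cW$ is an intersection of exceptional subcategories. To this end we let a group act on $F^\perp$.

Fix a non-projective exceptional module $F$. Let $\Pi_1,\dots,\Pi_{n-1}$ be the indecomposable projective objects of $F^\perp$, numbered so that $(\Pi_1,\dots,\Pi_{n-1},F)$ is an exceptional sequence, and let $\Pi$ be their direct sum. Set
\[
B=\End(\Pi)^{\mathrm{op}}\cong\CC Q_F,\qquad Z=\Hom(\Pi,F),\qquad
\Lambda=\End(\Pi\oplus F)^{\mathrm{op}}=\begin{pmatrix}B&Z\\0&\CC\end{pmatrix}.
\]
Let $e_1,\dots,e_{n-1}\in B$ and $e_0\in\Lambda$ be the idempotents given by $\Pi_1,\dots,\Pi_{n-1}$ and $F$. For a $B$-module $M$ we write $M_k=e_kM$. We identify $F^\perp$ with $\modu B$ through $\Hom(\Pi,-)$. Resolving $M\in F^\perp$ by the $\Pi_k$ and using $\Ext(\Pi,F)=0$, we obtain isomorphisms
\begin{equation}\label{eq_Z}
\Hom_A(M,F)\cong\Hom_B(M,Z),\qquad \Ext_A(M,F)\cong\Ext_B(M,Z),
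\end{equation}
which are compatible with Yoneda products. Tilting gives an equivalence $D^b(A)\simeq D^b(\Lambda)$ \cite{Happel_der}. It sends $F$ to $\Lambda e_0$, and it sends $M\in F^\perp$ to the $B$-module $M$, viewed as a $\Lambda$-module killed by $e_0$ and $Z$.

Let $\cR=\bigoplus_{k\to l}\Hom_\CC(Z_k,Z_l)$ be the affine space of representations of $Q_F$ on the spaces $Z_k$, the sum being over the arrows. We view its points as algebra maps $\rho:B\to\End_\CC(Z)$. The module $Z$ is one of them. Let $G$ be the group of algebra automorphisms of $B$ which fix every $e_k$, and let $L=\prod_k\GL(Z_k)$. The group $G\times L$ acts on $\cR$ by
\[
\big((g,h)\cdot\rho\big)(x)=h\,\rho(g^{-1}x)\,h^{-1}.
\]
We denote by $\cO$ the orbit of $Z$, and by $gM$ the twist of any $B$-module $M$ by $g^{-1}$. The stabilizer of $Z$ consists of the pairs $(g,h)$ which define an algebra automorphism of $\Lambda$.

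The next lemma is a geometric form of an exactness statement in Happel's long exact sequence for one-point extensions \cite{Happel_HH}.

\begin{lemma}\label{lem_open}
The orbit $\cO$ is open in $\cR$.
\end{lemma}

\begin{proof}
Let $\rho$ be the point $Z$. A tangent vector to $\cR$ at $\rho$ is a derivation $\xi:B\to\End_\CC(Z)$ vanishing on the $e_k$. It defines a first order deformation of the module $Z$, hence of the algebra $\Lambda$. The corresponding Hochschild $2$-cocycle $\mu$ is given by $\mu(x,v)=\xi(x)v$ for $x\in B$ and $v\in Z$, and is zero on the other pairs of matrix entries. It is a cocycle relative to the subalgebra $\Sigma$ spanned by $e_0,\dots,e_{n-1}$.

Hochschild cohomology is invariant under tilting \cite{Happel_HH}, so $\HH^2(\Lambda)=\HH^2(A)=0$. As $\Sigma$ is separable, there is a $\Sigma$-bimodule map $\phi:\Lambda\to\Lambda$ such that
\[
\mu(x,y)=x\phi(y)-\phi(xy)+\phi(x)y\qquad(x,y\in\Lambda).
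\]
This map preserves $B$ and each $Z_k$. Its restriction to $B$ is a derivation vanishing on the $e_k$, that is, an element of the Lie algebra of $G$. Its restriction to $Z$ lies in the Lie algebra of $L$. Finally $\xi(x)=\rho(\phi(x))+[\rho(x),\phi|_Z]$ for $x\in B$. So every tangent vector at $\rho$ is tangent to $\cO$.
\end{proof}

Completeness enters through the following count.

\begin{lemma}\label{lem_char}
Assume that $Q$ is complete. Then $Q_F$ is complete and $Z_k\neq0$ for all $k$. Moreover, no nontrivial character of $G\times L$ is trivial on the stabilizer of $Z$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the free abelian group with basis $(\gamma_{ij})$ indexed by the $\binom n2$ pairs of vertices of $Q$. We grade $A$ by giving degree $\gamma_{ij}$ to every arrow between $i$ and $j$. For bounded complexes $M,N$ of graded modules, each space $\Hom_{D^b(A)}(M,N[p])$ is $\Gamma$-graded. Let $\chi(M,N)\in\ZZ[\Gamma]$ be the alternating sum of their graded dimensions. The form $\chi$ is sesquilinear for the involution $\overline{t^\gamma}=t^{-\gamma}$. Define an additive map $\partial:\ZZ[\Gamma]\to\Gamma$ by $\partial(t^\gamma)=\gamma$. It satisfies
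\begin{equation}\label{eq_leibniz}
\partial(ff')=f(1)\,\partial f'+f'(1)\,\partial f,\qquad \partial\overline f=-\partial f.
\end{equation}

Consider an exceptional sequence $\mathbf M=(M_1,\dots,M_n)$ whose terms are graded, and allow homological shifts of the terms. Let $\Gamma(\mathbf M)\subseteq\Gamma$ be the subgroup generated by the $\binom n2$ elements $\partial\chi(M_i,M_j)$ with $i<j$. Homological shifts do not affect it. We claim that mutations do not affect it either.

A left mutation replaces two consecutive terms $(M,N)$ by $(N',M)$, where $N'$ is the cone of the evaluation map $\mathrm{RHom}(M,N)\otimes M\to N$. This map is homogeneous, so $N'$ is graded, with class
\[
[N']=[N]-\chi(M,N)[M].
\]
It follows that $\chi(N',M)=-\overline{\chi(M,N)}$, and hence $[N]=[N']-\overline{\chi(N',M)}\,[M]$. The values of $\chi$ on either sequence are therefore integer polynomials in the values on the other sequence and their conjugates. By \eqref{eq_leibniz}, both sequences give the same subgroup. Right mutations are inverse to left mutations, so the claim holds.

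Take for $\mathbf M$ the simple modules, suitably ordered and placed in degree zero. Then $\Gamma(\mathbf M)$ is generated by the elements $a_{ij}\gamma_{ij}$, where $a_{ij}\geq1$ is the number of arrows between $i$ and $j$. So it has rank $\binom n2$. By (P2) and the claim, the modules $\Pi_1,\dots,\Pi_{n-1},F$ can be graded in such a way that the elements
\begin{equation}\label{eq_indep}
\partial\chi(\Pi_k,\Pi_l)\quad(k<l),\qquad \partial\chi(\Pi_k,F)
\end{equation}
are linearly independent in $\Gamma$.

These gradings make the torus $\mathbb T=\Hom(\Gamma,\CC^*)$ act on $\Lambda$ by automorphisms fixing the $e_k$. This gives a homomorphism from $\mathbb T$ to the stabilizer of $Z$. There are no extensions between the summands of $\Pi\oplus F$. Hence the elements \eqref{eq_indep} are the restrictions to $\mathbb T$ of characters of $G\times L$, namely of the determinants of its actions on $\Hom(\Pi_k,\Pi_l)$ and on $Z_k$. The restriction map from the character group of $G\times L$ to $\Gamma$ thus has an image of rank $\binom n2$.

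On the other hand, let $J$ be the radical of $B$. The action of $G$ on $J/J^2$ exhibits $G$ as an extension of $\prod_{k,l}\GL(e_l(J/J^2)e_k)$ by a unipotent group. So $G\times L$ is connected, and its character group is free abelian. Its rank is the number of pairs of adjacent vertices of $Q_F$, plus the number of $k$ with $Z_k\neq0$. This is at most $\binom{n-1}2+(n-1)=\binom n2$. We must therefore have equality, and the restriction map is injective. All three assertions follow.
\end{proof}

We combine this with the usual relation between invariant hypersurfaces and characters, familiar from prehomogeneous vector spaces \cite{SK}. Let $C\cong(\CC^*)^{n-1}$ denote the center of $L$.

\begin{prop}\label{prop_codim}
Assume that $Q$ is complete. Then $\cR\setminus\cO$ has codimension at least two in $\cR$. Consequently, a regular function on $\cO$ is constant if it is $C$-invariant, or if it vanishes nowhere.
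\end{prop}

\begin{proof}
Suppose that $\cR\setminus\cO$ has an irreducible component of codimension one, with irreducible equation $f$. This component is stable under the connected group $G\times L$. Hence there is a character $\lambda$ such that $f(x\cdot\rho)=\lambda(x)f(\rho)$ for all $x\in G\times L$ and $\rho\in\cR$. Since $f(Z)\neq0$, the character $\lambda$ is trivial on the stabilizer of $Z$. By Lemma~\ref{lem_char} it is trivial. So $f$ is constant on the dense subset $\cO$, which is absurd.

Every regular function on $\cO$ therefore extends to a polynomial on $\cR$. If it vanishes nowhere on $\cO$, then its inverse is a polynomial too, and it is constant. As $Q_F$ is acyclic, some one-parameter subgroup of $C$ contracts $\cR$ to the origin. So $C$-invariant polynomials are constant as well.
\end{proof}

The next proposition is the heart of the paper.

\begin{prop}\label{prop_key}
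Assume that $Q$ is complete, and let $E$ be a direct sum of exceptional modules. Let $F,F'$ be non-isomorphic exceptional modules which are simple objects of ${}^\perp E$. Then $\Ext(F,F')=0$ or $\Ext(F',F)=0$.
\end{prop}

\begin{proof}
Define $a$, $b$ and $Y$ as in Lemma~\ref{lem_univ}, with $\cW={}^\perp E$, and suppose that $ab\neq0$. Then $F$ is not projective, and we use the notation introduced above. Both $E$ and $Y$ lie in $F^\perp$, so they are $B$-modules. We first show that $Y$ is fixed by $G$, and then that this is impossible.

\smallskip
\emph{Step 1: if $(g,h)$ stabilizes $Z$, then $gY\cong Y$.}
Such a pair defines an automorphism of $\Lambda$ fixing $e_0,\dots,e_{n-1}$. Twisting by it gives a triangle autoequivalence $\Psi$ of $D^b(\Lambda)\simeq D^b(A)$. It acts trivially on the Grothendieck group, it fixes $F$, and it sends $M\in F^\perp$ to $gM$.

Since $A$ is hereditary, $\Psi(F')$ is a shift of an exceptional module. It has the same class as $F'$, so it is a shift of $F'$. But $\Hom(F,F'[p])$ is nonzero exactly when $p=1$, and $\Psi(F)\cong F$. Hence $\Psi(F')\cong F'$. As $Y$ is the cone of the evaluation map $\Ext(F,F')\otimes F[-1]\to F'$, we get $gY\cong\Psi(Y)\cong Y$.

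\smallskip
\emph{Step 2: we have $gY\cong Y$ for every $g\in G$.}
Let $\mathcal U$ be the set of representations of $Q_F$ on the spaces $Y_k$ which lie in ${}^\perp E$. For any representation $M$ on these spaces, $\Hom(M,E)$ and $\Ext(M,E)$ are the kernel and the cokernel of the standard map
\[
\bigoplus_k\Hom_\CC(Y_k,E_k)\longrightarrow\bigoplus_{k\to l}\Hom_\CC(Y_k,E_l).
\]
Its matrix is square because $\langle Y,E\rangle=0$. So $\mathcal U$ is the locus where a determinant, Schofield's semi-invariant \cite{Schofield}, does not vanish. It is thus an affine variety, on which the reductive group $\prod_k\GL(Y_k)$ acts.

If $M\in\mathcal U$ is simple in ${}^\perp E\cap F^\perp$, then its orbit is closed in $\mathcal U$. We recall King's argument \cite{King}. Otherwise, by the Hilbert--Mumford criterion, $\mathcal U$ would contain the graded module associated to a nontrivial filtration of $M$. All the terms of this filtration would then lie in ${}^\perp E$, against the simplicity of $M$.

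Twisting by $g\in G$ preserves dimension vectors and exceptional modules, so $gE\cong E$. By Lemma~\ref{lem_univ}~(1), each $gY$ is therefore simple in ${}^\perp E\cap F^\perp$, and it has a closed orbit in $\mathcal U$. Let $\varphi$ be an invariant regular function on $\mathcal U$. By Step~1, the regular function $(g,h)\mapsto\varphi(gY)$ on $G\times L$ descends to $\cO$. It is $L$-invariant, hence constant by Proposition~\ref{prop_codim}. Since invariant functions separate closed orbits, we get $gY\cong Y$.

\smallskip
\emph{Step 3: maps from $Y$ to the modules in $\cO$.}
Every $X\in\cO$ is isomorphic to $gZ$ for some $g\in G$, and $Y\cong gY$. By \eqref{eq_Z}, Lemma~\ref{lem_univ}~(2) thus remains true with $F$ replaced by $X$. Let $Y'$ be the Auslander--Reiten translate of $Y$ in $\modu B$, so that $\Hom(X,Y')\cong\Ext(Y,X)^*$ naturally in $X$. Dualizing, we find that for all $X\in\cO$ the spaces $\Hom(Y,X)$ and $\Hom(X,Y')$ have dimensions $a$ and $b$, and that composition is a bijection
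\begin{equation}\label{eq_comp}
\Hom(Y,X)\otimes\Hom(X,Y')\xrightarrow{\ \sim\ }\Hom(Y,Y').
\end{equation}
As $X$ varies in $\cO$, the two factors form subbundles of the trivial bundles with fibers $\bigoplus_k\Hom_\CC(Y_k,Z_k)$ and $\bigoplus_l\Hom_\CC(Z_l,Y'_l)$. Let
\[
U_k(X)\subseteq\Hom_\CC(Y_k,Z_k),\qquad V_l(X)\subseteq\Hom_\CC(Z_l,Y'_l)
\]
be their projections to the summands. Inverting \eqref{eq_comp} and projecting, we obtain linear maps
\[
\theta_{kl}(X):\Hom(Y,Y')\longrightarrow\Hom_\CC(Y_k,Z_k)\otimes\Hom_\CC(Z_l,Y'_l)
\]
with image $U_k(X)\otimes V_l(X)$. They depend regularly on $X$. For $z=(z_1,\dots,z_{n-1})\in C$ we have $\theta_{kl}(z\cdot X)=z_kz_l^{-1}\theta_{kl}(X)$.

By Proposition~\ref{prop_codim}, each $\theta_{kk}$ is independent of $X$. Let $K$ be the set of $k$ with $\theta_{kk}\neq0$. For $k\in K$, the spaces $U_k(X)$ and $V_k(X)$ are nonzero and independent of $X$. For $k\notin K$, every composite $Y\to X\to Y'$ vanishes at the vertex $k$. So $K\neq\emptyset$, by \eqref{eq_comp} and because $ab\neq0$.

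Suppose that $K$ contains two distinct vertices $k$ and $l$. Then $\theta_{kl}$ and $\theta_{lk}$ have nonzero matrix entries $f$ and $f'$. The product $ff'$ is nonzero and $C$-invariant, hence a nonzero constant. So $f$ vanishes nowhere, and it is constant. This contradicts $f(z\cdot X)=z_kz_l^{-1}f(X)$. Therefore $K$ consists of a single vertex $k$.

For nonzero maps $u:Y\to X$ and $v:X\to Y'$, the composite $vu$ is nonzero by \eqref{eq_comp}. Hence $u$ and $v$ are both nonzero at $k$. Restriction to $k$ thus gives $C$-equivariant trivializations over $\cO$:
\begin{equation}\label{eq_triv}
\Hom(Y,X)\cong U_k,\qquad\Hom(X,Y')^*\cong V_k^*.
\end{equation}
On both $U_k$ and $V_k^*$, an element $z\in C$ acts by the scalar $z_k$.

\smallskip
\emph{Step 4: the contradiction.}
Choose a projective resolution $0\to P^1\to P^0\to Y\to0$ in $\modu B$, and write $[Y]=[P^0]-[P^1]=\sum_lp_l[Be_l]$ in the Grothendieck group. We have an exact sequence of $C$-equivariant vector bundles on $\cO$, with fibers
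\[
0\to\Hom(Y,X)\to\Hom(P^0,X)\to\Hom(P^1,X)\to\Hom(X,Y')^*\to0.
\]
The outer terms are trivialized by \eqref{eq_triv}, and the middle terms by $\Hom(Be_l,X)=Z_l$. The determinant of this sequence is then a nowhere vanishing regular function on $\cO$. It transforms under $C$ by the character
\[
z\longmapsto z_k^{\,a-b}\prod_lz_l^{-p_l\dim Z_l}
\]
or by its inverse, depending on conventions. By Proposition~\ref{prop_codim} the function is constant, so the character is trivial. All the $Z_l$ are nonzero by Lemma~\ref{lem_char}, and hence $p_l=0$ for $l\neq k$. Thus $[Y]=p_k[Be_k]$ with $p_k\neq0$, and $\langle Y,Y\rangle=p_k^2>0$. But $\langle Y,Y\rangle=1-ab\leq0$, a contradiction.
\end{proof}

We can now prove the main result on quivers.

\begin{theorem}\label{thm_quiver}
Let $Q$ be a complete acyclic quiver and let $E$ be a direct sum of exceptional modules. Then there is an exceptional subcategory $\mathcal C\subseteq{}^\perp E$ which contains every exceptional module of ${}^\perp E$.
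\end{theorem}

\begin{proof}
We use induction on $n$. If ${}^\perp E$ contains no exceptional module, as happens for $n=0$, we take $\mathcal C=0$. Otherwise, by Lemma~\ref{lem_factors}, some simple object $F$ of ${}^\perp E$ is exceptional. We have $E\in F^\perp$. The quiver $Q_F$ is complete, by (P1) if $F$ is projective and by Lemma~\ref{lem_char} if it is not. By induction, there is an exceptional sequence $(M_1,\dots,M_r)$ in ${}^\perp E\cap F^\perp$ such that the wide subcategory it generates contains every exceptional module of ${}^\perp E\cap F^\perp$. The sequence $(M_1,\dots,M_r,F)$ is exceptional. Let $\mathcal C\subseteq{}^\perp E$ be the subcategory which it generates.

Let $F'\not\cong F$ be an exceptional simple object of ${}^\perp E$, and form the universal extension $0\to F'\to Y\to F^a\to0$. By Proposition~\ref{prop_key} and Lemma~\ref{lem_univ}~(1), the module $Y$ is exceptional and lies in ${}^\perp E\cap F^\perp$. Hence $Y\in\mathcal C$, and $F'\in\mathcal C$ since $\mathcal C$ is closed under kernels. So $\mathcal C$ contains all the exceptional simple objects of ${}^\perp E$. As it is closed under extensions, Lemma~\ref{lem_factors} shows that it contains all the exceptional modules of ${}^\perp E$.
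\end{proof}

\section{Application: lattice property of noncrossing partitions for labels \texorpdfstring{$3$ and $\infty$}{3 and infinity}}

Let $(W,S)$ be a Coxeter system of finite rank. Its \defn{labels} are the orders $m_{st}$ of the products $st$, for distinct $s,t\in S$. Let $T$ be the set of conjugates of the elements of $S$, and let $\ell_T(w)$ be the least number of factors needed to write $w\in W$ as a product of elements of $T$. We write $u\leq_Tv$ when $\ell_T(v)=\ell_T(u)+\ell_T(u^{-1}v)$. This is the \defn{absolute order}. Multiplying the elements of $S$ in any order gives a \defn{Coxeter element} $c$, and the elements of the interval $[1,c]_T$ are the \defn{generalized noncrossing partitions}.

The \defn{dual Artin group} $G([1,c]_T)$ has one generator $\mathbf w$ for each $w\in[1,c]_T$, with a relation $\mathbf u\mathbf v=\mathbf w$ whenever $uv=w$ and $\ell_T(u)+\ell_T(v)=\ell_T(w)$. It is a quotient of the Artin group of $W$, and the two groups are expected to be isomorphic. This is a theorem in several cases, among them finite $W$ \cite{Bessis}, rank three \cite{DPS}, and groups whose labels are all at least $4$ \cite{OBrien}. If $[1,c]_T$ is a lattice, then $G([1,c]_T)$ is a quasi-Garside group \cite[Theorem 5.4]{Digne_A}. This is the main motivation for the following problem, recorded by Gobet in \cite[Question 2.1]{Gobet_dih}.

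\begin{question}\label{question}
Which pairs $(W,c)$ give a lattice $[1,c]_T$?
\end{question}

The answer is positive for finite groups \cite{Bessis,BW,Reading} and for universal groups, in which every label is $\infty$ \cite{Bessis_free}. In affine type it is positive exactly for $\widetilde C_n$, for $\widetilde G_2$, and for certain Coxeter elements of $\widetilde A_n$ \cite{Digne_A,Digne_C,McCammond}. Delucchi, Paolini and Salvetti \cite{DPS} showed that it is positive in rank three, and Gobet \cite{Gobet_dih} reproved this by treating all intervals of length three. More recently, Gobet \cite{Gobet_moved} found an infinite family of failures in rank four, and surveyed the known cases. To our knowledge, no positive answer has appeared for an irreducible group of rank at least four which is not finite, affine or universal.

We give one in every rank. Our starting point is the argument of Ingalls and Thomas \cite{IT} for Dynkin quivers, where the meet of two exceptional subcategories is their intersection. For other quivers this intersection need not be exceptional, and Theorem~\ref{thm_quiver} provides the substitute.

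\begin{theorem}[Lattice property for labels $3$ and $\infty$]\label{thm_main}
Let $(W,S)$ be a Coxeter system of finite rank such that $m_{st}\in\{3,\infty\}$ for all distinct $s,t\in S$. Then $[1,c]_T$ is a lattice for every Coxeter element $c$.
\end{theorem}

\begin{proof}
Write $c=s_1s_2\cdots s_n$. Let $Q$ be the quiver on $\{1,\dots,n\}$ which has, for $i<j$, one arrow $i\to j$ if $m_{s_is_j}=3$ and two arrows $i\to j$ if $m_{s_is_j}=\infty$. It is acyclic and complete. Its Weyl group is the Coxeter group $W$, and the Coxeter element given by its orientation is $c$. By a theorem of Ingalls--Thomas and Igusa--Schiffler \cite{IT,IS}, in the form stated by Hubery and Krause \cite[Theorem 1.2]{HK}, the poset $[1,c]_T$ is isomorphic to the poset of exceptional subcategories of $\modu\CC Q$, ordered by inclusion.

Let $\mathcal X$ and $\mathcal Y$ be two exceptional subcategories. By (P3) we have $\mathcal X={}^\perp E'$ and $\mathcal Y={}^\perp E''$, where $E'$ and $E''$ are direct sums of exceptional modules. Thus $\mathcal X\cap\mathcal Y={}^\perp(E'\oplus E'')$. Theorem~\ref{thm_quiver} gives an exceptional subcategory $\mathcal C\subseteq\mathcal X\cap\mathcal Y$ containing all the exceptional modules of $\mathcal X\cap\mathcal Y$. Any exceptional subcategory of $\mathcal X\cap\mathcal Y$ is generated by such modules, so it lies in $\mathcal C$. Hence $\mathcal C$ is the meet of $\mathcal X$ and $\mathcal Y$.

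Finally, the common upper bounds of two elements of $[1,c]_T$ form a nonempty set which is closed under meets. A member of this set with minimal reflection length is its least element. So joins exist too.
\end{proof}

When all labels are $\infty$, this recovers the theorem of Bessis \cite{Bessis_free}. At the other extreme, it covers in every rank the group with all labels equal to $3$, which is of type $\widetilde A_2$ in rank three. For dual Artin groups we obtain the following.

\begin{cor}
Let $(W,S)$ be a Coxeter system of finite rank whose labels all lie in $\{3,\infty\}$, and let $c$ be a Coxeter element. Then $G([1,c]_T)$ is a quasi-Garside group.
\end{cor}

\begin{proof}
Combine Theorem~\ref{thm_main} with \cite[Theorem 5.4]{Digne_A}.
\end{proof}

\begin{rmq}
Theorem~\ref{thm_main} does not settle Question~\ref{question} in full. The label $2$ cannot be allowed freely: in type $\widetilde A_3$ two labels equal $2$, the others equal $3$, and the lattice property fails for the bipartite Coxeter element \cite[Proposition 5.5]{Digne_A}. In our proof, each commuting pair of generators lowers by one the rank of the torus $\mathbb T$, so that the count in Lemma~\ref{lem_char} no longer excludes invariant hypersurfaces. Finite labels $m\geq4$ escape the method for another reason, namely that they do not occur in Weyl groups of quivers. We expect $[1,c]_T$ to be a lattice whenever no label equals $2$, but we have not proved this.
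\end{rmq}

\end{document}
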